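\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\flag}[1]{\mathcal{F}\ell(\mathbb{C}^{#1})}
\newcommand{\Sn}[1]{\mathfrak{S}_{#1}}
\newcommand{\Owh}{\Omega_{w,h}}
\newcommand{\Owho}{\Omega_{w,h}^{\circ}}
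\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ve}{\mathbf{e}}

\begin{document}

\title[Smooth Hessenberg Schubert varieties]{A pattern avoidance criterion for the smoothness of Hessenberg Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Owh$ be the closure of the intersection of an opposite Schubert cell with a regular semisimple Hessenberg variety of type $A$. Cho, Huh, and Park found a pattern avoidance condition that is sufficient for $\Owh$ to be smooth, and they asked for one that is also necessary.

We answer their question. For every permutation $w$ and every Hessenberg function $h$, the variety $\Owh$ is smooth if and only if the pair $(w,h)$ avoids eleven explicit patterns of length at most six. The same condition is equivalent to the rational smoothness of $\Owh$ and to the regularity of its graph of torus-stable curves. When it holds, we determine the tangent space at every torus fixed point.
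\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The singularities of Schubert varieties in the flag variety $\flag{n}=\GL_n(\C)/B$ are governed by the combinatorics of the symmetric group $\Sn{n}$. Here $B$, $B^-$, and $T$ denote the groups of invertible upper triangular, lower triangular, and diagonal matrices. For $w\in\Sn{n}$, let $\Omega_w$ be the closure of the opposite Schubert cell $\Omega_w^\circ\coloneqq B^-wB/B$. For a closed $T$-stable subvariety $Y$ of $\flag{n}$, let $\Gamma(Y)$ be the graph whose vertices are the $T$-fixed points of $Y$ and whose edges are the $T$-stable curves in $Y$. The model for this paper is the following theorem of Lakshmibai--Sandhya and Carrell--Peterson.

\begin{theorem}[\cite{LS,Carrell}]\label{thm:known}
For $w\in\Sn{n}$, the following are equivalent:
\begin{enumerate}
\item $\Omega_w$ is smooth.
\item $\Omega_w$ is rationally smooth.
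\item $\Gamma(\Omega_w)$ is a regular graph.
\item $w$ avoids $2143$ and $1324$.
\end{enumerate}
\end{theorem}

A \emph{Hessenberg function} is a nondecreasing map $h$ from $[n]\coloneqq\{1,\dots,n\}$ to itself with $h(i)\ge i$ for all $i$. Together with a diagonal matrix $S$ with distinct eigenvalues, it defines the regular semisimple Hessenberg variety
\[
\Hess(S,h)\coloneqq\{V_\bullet\in\flag{n}\mid SV_i\subseteq V_{h(i)}\text{ for all }i\}
\]
of De Mari, Procesi, and Shayman \cite{DPS}. This smooth variety is paved by the affine cells $\Owho\coloneqq\Omega_w^\circ\cap\Hess(S,h)$, and the closure $\Owh$ of such a cell is called a \emph{Hessenberg Schubert variety}. Cho, Hong, and Lee \cite{CHL} used the classes of these varieties to study the action of $\Sn{n}$ on the cohomology of $\Hess(S,h)$; see \cite{CP} for a recent application. The fixed point set $\Owh^T$ is described in \cite{CHL,HP}.

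Earlier work on the smoothness of $\Owh$ for general $h$ proceeds through the intersection $\Omega_{\widetilde w}\cap\Hess(S,h)$, where $\widetilde w$ is the so-called $h$-admissible representative of $w$. Cho, Huh, and Park \cite[Theorem~C]{CHP} proved that the graph of this intersection is regular exactly when $w$ avoids ten patterns associated with $h$. Hong, Lee, and Park \cite[Theorem~1.3]{HLP} proved that this regularity is equivalent to the smoothness of the intersection, and that it implies the smoothness of $\Owh$. The converse fails, since the intersection may have several components; an example from \cite{HLP} is $w=2134$ with $h=(3,3,4,4)$. The paper \cite{CHP} therefore closes by asking for a pattern avoidance condition equivalent to the smoothness of $\Owh$ itself. For the particular function $h=(2,3,\dots,n,n)$, the smoothness problem has also been studied in regular Hessenberg varieties that need not be semisimple \cite{IPW}.

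In this paper we answer the question of \cite{CHP}. A set of positions $I\subseteq[n]$ determines a smaller permutation $w_I$ and a smaller Hessenberg function $h_I$ by restriction (Definition~\ref{def:pattern}). We say that $(w,h)$ \emph{contains} a pair $(p,\eta)$ if $(w_I,h_I)=(p,\eta)$ for some $I$, and that it \emph{avoids} the pair otherwise. The pairs that matter are listed in Table~\ref{tab:patterns}.

\begin{table}[ht]
\centering
\begin{tabular}{clll}
\toprule
Pattern & $p$ & $\eta$ & Arrows of $G_{p,\eta}$\\
\midrule
$F_1$ & $2143$ & $(4,4,4,4)$ & $13,14,23,24$\\
$F_2$ & $1324$ & $(4,4,4,4)$ & $12,13,14,24,34$\\
$F_3$ & $1324$ & $(3,4,4,4)$ & $12,13,24,34$\\
$F_4$ & $2134$ & $(3,4,4,4)$ & $13,23,24,34$\\
$F_5$ & $21345$ & $(4,4,5,5,5)$ & $13,14,23,24,34,35,45$\\
$F_6$ & $31245$ & $(4,4,4,5,5)$ & $14,23,24,34,45$\\
$F_7$ & $321456$ & $(5,5,5,5,6,6)$ & $14,15,24,25,34,35,45,56$\\
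\midrule
$F_4^*$ & $1243$ & $(3,4,4,4)$ & $12,13,23,24$\\
$F_5^*$ & $12354$ & $(3,5,5,5,5)$ & $12,13,23,24,25,34,35$\\
$F_6^*$ & $12453$ & $(2,5,5,5,5)$ & $12,23,24,25,34$\\
$F_7^*$ & $123654$ & $(2,6,6,6,6,6)$ & $12,23,24,25,26,34,35,36$\\
\bottomrule
\end{tabular}
\medskip
\caption{The eleven patterns. The last column lists the pairs $ij$ with $i<j\le\eta(i)$ and $p(i)<p(j)$.}
\label{tab:patterns}
\end{table}

We first show that an excess of $T$-stable curves in a restriction persists in the whole variety. Write $\deg_Y(u)$ for the degree of a vertex $u$ of $\Gamma(Y)$.

\begin{thmx}[Theorem~\ref{thm:restriction}]\label{thmx:A}
Let $Y=\Owh$ and $Y_I=\Omega_{w_I,h_I}$. There is a closed embedding $\iota\colon Y_I\to Y$ such that every torus fixed point $u$ of $Y_I$ satisfies
\[
\deg_Y(\iota(u))-\dim Y\ \ge\ \deg_{Y_I}(u)-\dim Y_I.
\]
\end{thmx}

Each of the eleven patterns has such an excess, which gives one half of the characterization. For the other half we construct vector subbundles of $\Owh\times\C^n$ that are not members of the tautological flag. They replace the defining equations of $\Owh$, and they determine its tangent spaces.

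\begin{thmx}[Theorem~\ref{thm:tangent}]\label{thmx:B}
If $(w,h)$ avoids the patterns in Table~\ref{tab:patterns}, then at each fixed point $u$ the tangent space of $\Owh$ is obtained from that of $\flag{n}$ by removing an explicit set of $\binom n2-\dim\Owh$ weights.
\end{thmx}

Our main result extends all of Theorem~\ref{thm:known} to Hessenberg Schubert varieties.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thmx:C}
For every Hessenberg function $h$ on $[n]$, every $w\in\Sn{n}$, and every diagonal matrix $S$ with distinct eigenvalues, the following are equivalent:
\begin{enumerate}
\item $\Owh$ is smooth.
\item $\Owh$ is rationally smooth.
\item $\Gamma(\Owh)$ is a regular graph.
\item $(w,h)$ avoids the eleven patterns in Table~\ref{tab:patterns}.
\end{enumerate}
\end{thmx}

In particular, the smoothness of $\Owh$ does not depend on $S$. For $h=(n,\dots,n)$, only $F_1$ and $F_2$ can occur, and we recover Theorem~\ref{thm:known}. Every pattern in the table contains one of the patterns denoted by $2143_h$, $1324_h$, $2134_h$, and $1243_h$ in \cite{CHP}. Hence Theorem~\ref{thmx:C} also contains the sufficient condition of \cite{CHP,HLP}, which our proof does not use. Note that $\Gamma(\Owh)$ can have fewer edges than the induced subgraph $\Gamma_{w,h}$ studied in \cite{CHP}; see Example~\ref{ex:2134}.

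Section~\ref{sec:prelim} fixes notation and recalls coordinates on the cells $\Owho$. In Section~\ref{sec:irregular} we prove Theorem~\ref{thmx:A} and show that each of the eleven patterns forces $\Gamma(\Owh)$ to be irregular. In Section~\ref{sec:smooth} we construct the subbundles, prove Theorems~\ref{thmx:B} and~\ref{thmx:C}, and determine the functions $h$ for which every $\Owh$ is smooth.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Permutations are written in one-line notation. We use $\preceq$ for the Bruhat order, $\ell$ for the length, $w_0$ for the longest element, and $u(i,j)$ for the permutation obtained from $u$ by exchanging the entries in positions $i$ and $j$. We put $u[i]\coloneqq\{u(1),\dots,u(i)\}$. A set of the form $[i]$ is called \emph{initial}. For sets of integers, $A<A'$ means that each element of $A$ is smaller than each element of $A'$.

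Let $\ve_1,\dots,\ve_n$ be the standard basis of $\C^n$, and put $E_A\coloneqq\langle\ve_x\mid x\in A\rangle$. We identify $u\in\Sn{n}$ with its permutation matrix and with the $T$-fixed flag $(E_{u[i]})_i$. We write $S=\diag(s_1,\dots,s_n)$. All varieties carry their reduced structure.

\subsection{Torus actions}\label{sec:torus}
Let $U^-$ be the group of lower unitriangular matrices. The chart $\cU_u\coloneqq uU^-B/B$ around a fixed point $u$ is an affine space on which $T$ acts linearly. Its coordinates are the entries $g_{ji}$ ($i<j$) of $g\in U^-$, and the $(j,i)$ axis has weight $t_{u(j)}-t_{u(i)}$. These weights are pairwise linearly independent and lie in an open half space. Consequently the \emph{$T$-curves} through $u$, that is, the closed irreducible $T$-stable curves through $u$, are the closures of the axes. The $(j,i)$ axis joins $u$ to $u(i,j)$.

For $x=u(i)$ and $y=u(j)$ with $i<j$, let $\xi_{xy}\in T_u\flag{n}$ be the tangent vector along this axis. It deforms $\ve_x$ to $\ve_x+\varepsilon\ve_y$. Every $T$-stable subspace of $T_u\flag{n}$ is spanned by some of the vectors $\xi_{xy}$.

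We use the following result of Brion, stated in the case that we need.

\begin{proposition}[{\cite[Section~1.4, Corollary~2]{Brion}}]\label{prop:Brion}
If an irreducible closed $T$-stable subvariety $Y\subseteq\flag{n}$ is rationally smooth at $u\in Y^T$, then $\deg_Y(u)=\dim Y$.
\end{proposition}

\subsection{Hessenberg Schubert varieties}\label{sec:hess}
By \cite{DPS}, the variety $\Hess(S,h)$ is smooth of pure dimension $d_h\coloneqq\sum_i(h(i)-i)$, and $\dim\Owho=d_h-\ell_h(w)$, where
\[
\ell_h(w)\coloneqq|\{(i,j)\mid i<j\le h(i),\ w(i)>w(j)\}|.
\]
For $i<j$, the $T$-curve joining $u$ to $u(i,j)$ lies in $\Hess(S,h)$ if and only if $j\le h(i)$; see \cite{Tym}. It lies in $\Omega_w$ if and only if $u\succeq w$ and $u(i,j)\succeq w$.

Following \cite{CHL}, let $G_{w,h}$ be the directed graph on $[n]$ with arrows
\[
i\to j\quad\Longleftrightarrow\quad i<j\le h(i)\ \text{ and }\ w(i)<w(j).
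\]
It has $d_h-\ell_h(w)=\dim\Owh$ arrows. Two vertices are \emph{adjacent} if an arrow joins them, and a \emph{source} is a vertex at which no arrow ends.

\begin{lemma}\label{lem:graph}
Let $i<j<k$.
\begin{enumerate}
\item If $i\to k$, then $i\to j$ or $j\to k$.
\item If $i\to j\to k$ and $i\not\to k$, then $h(i)<k$. In particular, there is no arrow $i'\to k'$ with $i'\le i$ and $k\le k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $j<k\le h(i)\le h(j)$, and $w(i)<w(k)$ forces $w(i)<w(j)$ or $w(j)<w(k)$. In (2) we have $w(i)<w(k)$, so $k>h(i)$, and $h$ is nondecreasing.
\end{proof}

Each point of $\Omega_w^\circ$ is uniquely of the form $wgB$, where $g\in U^-$ and $g_{ji}=0$ whenever $i<j$ and $w(i)>w(j)$. Let $v_1,\dots,v_n$ be the columns of $wg$, and put $c_i\coloneqq s_{w(i)}$. The next lemma is a form of the description of the cells in \cite[Section~3]{CHL}.

\begin{lemma}\label{lem:cell}
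On $\Owho$ there are functions $M_{ji}$, one for each arrow $i\to j$, such that
\begin{equation}\label{eq:cell}
Sv_i=c_iv_i+\sum_{j\,:\,i\to j}M_{ji}v_j\qquad(1\le i\le n).
\end{equation}
They identify $\Owho$ with an affine space, and $t\in T$ multiplies $M_{ji}$ by $t_{w(j)}/t_{w(i)}$.
\end{lemma}

\begin{proof}
Put $D=\diag(c_1,\dots,c_n)$ and $M=g^{-1}Dg$, so that $S(wg)=(wg)M$. For $g\in U^-$ the matrix $M$ is lower triangular with diagonal $D$, and $Dg=gM$ reads
\begin{equation}\label{eq:recursion}
(c_j-c_i)g_{ji}=M_{ji}+\sum_{i<l<j}g_{jl}M_{li}\qquad(i<j).
\end{equation}
By induction on $j-i$, the entries of $g$ and those of $M$ determine each other polynomially. The relation ``$i<j$ and $w(i)<w(j)$'' is transitive, so the off-diagonal entries of $g$ are supported on it if and only if those of $M$ are. The flag $wgB$ lies in $\Hess(S,h)$ if and only if $M_{ji}=0$ for $j>h(i)$. Finally, $t$ acts on both $g$ and $M$ as conjugation by $w^{-1}tw$.
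\end{proof}

The cell $\Owho$ is open in $\Owh$. Hence Lemma~\ref{lem:cell} gives
\begin{equation}\label{eq:degw}
\deg_{\Owh}(w)=\dim\Owh.
\end{equation}
For $I\subseteq[n]$, we define a $T$-equivariant morphism
\[
\cV_I\colon\Owho\longrightarrow\Gr(|I|,n),\qquad \cV_I\coloneqq\langle v_i\mid i\in I\rangle.
\]

We close this section with a symmetry. Put $i^*=n+1-i$, $I^*=\{i^*\mid i\in I\}$, $w^*=w_0ww_0$, and $S^*=w_0Sw_0$. Let $h^*$ be the Hessenberg function such that, for $i<j$, we have $j\le h(i)$ if and only if $i^*\le h^*(j^*)$. Then $i\to j$ in $G_{w,h}$ if and only if $j^*\to i^*$ in $G_{w^*,h^*}$. This operation fixes $F_1,F_2,F_3$ and exchanges $F_r$ with $F_r^*$ for $4\le r\le7$.

\begin{lemma}\label{lem:dual}
The automorphism $\theta(gB)=w_0(g^{\mathsf T})^{-1}w_0B$ of $\flag{n}$ preserves the set of $T$-curves and maps $\Owh\subseteq\Hess(S,h)$ onto $\Omega_{w^*,h^*}\subseteq\Hess(S^*,h^*)$. On $\Owho$ we have $\cV_{([n]\setminus I)^*}\circ\theta=w_0\cV_I^\perp$, where $\perp$ refers to the standard bilinear form.
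\end{lemma}

\begin{proof}
The group automorphism $g\mapsto w_0(g^{\mathsf T})^{-1}w_0$ preserves $B$, $U^-$, and $T$, and it sends $w$ to $w^*$. On flags it is given by $\theta(V_\bullet)_i=w_0V_{n-i}^\perp$, and $SV_i\subseteq V_j$ is equivalent to $SV_j^\perp\subseteq V_i^\perp$. This proves the first assertion. The second holds because column $i^*$ of $w_0((wg)^{\mathsf T})^{-1}w_0$ is $w_0$ times the $i$th vector of the basis dual to $v_1,\dots,v_n$.
\end{proof}

\section{Patterns and the graphs \texorpdfstring{$\Gamma(\Owh)$}{of Hessenberg Schubert varieties}}\label{sec:irregular}

In this section we show that $\Gamma(\Owh)$ is irregular whenever $(w,h)$ contains a pattern from Table~\ref{tab:patterns}. We first reduce to the patterns themselves and then examine them one at a time.

\subsection{Restriction to a set of positions}

\begin{definition}\label{def:pattern}
Let $I=\{i_1<\dots<i_m\}$ be a nonempty subset of $[n]$. Let $w_I\in\Sn{m}$ be the permutation whose entries are in the same relative order as $w(i_1),\dots,w(i_m)$, and let $h_I$ be the Hessenberg function on $[m]$ given by
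\[
h_I(a)\coloneqq\max\{b\mid i_b\le h(i_a)\}.
\]
The pair $(w,h)$ \emph{contains} the pattern $(p,\eta)$ if $(w_I,h_I)=(p,\eta)$ for some $I$.
\end{definition}

The graph $G_{w_I,h_I}$ is the subgraph of $G_{w,h}$ induced on $I$, relabeled in increasing order. For a pattern $F=(p,\eta)$ in Table~\ref{tab:patterns}, we say that $I$ \emph{induces} $F$ if $G_{w_I,h_I}=G_{p,\eta}$.

\begin{lemma}\label{lem:induced}
If $I$ induces a pattern $(p,\eta)$ of Table~\ref{tab:patterns}, then $(w_I,h_I)=(p,\eta)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $F_1,\dots,F_7$. An arrow $i\to j$ gives $h_I(i')\ge j$ for all $i'\ge i$, and these bounds yield $h_I\ge\eta$ in each case. This settles $h_I$ for $F_1$ and $F_2$. For $F_3,\dots,F_7$, the inequality $h_I\le\eta$ follows from Lemma~\ref{lem:graph}(2), applied respectively to the paths
\[
1\to2\to4,\quad 1\to3\to4,\quad 2\to3\to5,\quad 3\to4\to5,\quad 4\to5\to6.
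\]
The graph now determines the relative order of $w_I(i)$ and $w_I(j)$ whenever $i<j\le\eta(i)$. In each pattern, any two consecutive values of $p$ occupy such a pair of positions. Therefore $w_I=p$.
\end{proof}

The next lemma uses the projection onto the span of the $T$-curves, a standard device from \cite{Carrell,Brion}.

\begin{lemma}\label{lem:excess}
Let $Y\subseteq\flag{n}$ be an irreducible closed $T$-stable subvariety, let $T'\subseteq T$ be a subtorus, and let $Y'$ be an irreducible component of $Y^{T'}$. Then every $T$-fixed point $u\in Y'$ satisfies
\[
\deg_Y(u)-\dim Y\ \ge\ \deg_{Y'}(u)-\dim Y'.
\]
\end{lemma}

\begin{proof}
Let $L\subseteq\cU_u$ be the span of the axes contained in $Y$, so that $\dim L=\deg_Y(u)$. Let $\pi\colon Y\cap\cU_u\to L$ be the coordinate projection. Choose a one-parameter subgroup of $T$ acting on $\cU_u$ with positive weights.

Suppose that $\pi^{-1}(0)\ne\{0\}$. Borel's fixed point theorem, applied to the projective variety $(\pi^{-1}(0)\setminus\{0\})/\C^*$, shows that $\pi^{-1}(0)$ contains an axis. This axis lies in $Y$, hence in $L$, which is absurd. Thus $\pi^{-1}(0)=\{0\}$, and $\pi$ is finite by the graded Nakayama lemma.

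The connected group $T'$ acts trivially on the finite fibers over $L^{T'}$, so $(Y\cap\cU_u)^{T'}=\pi^{-1}(L^{T'})$. This set is cut out in $Y\cap\cU_u$ by $\dim L-\dim L^{T'}$ equations. By Krull's theorem,
\[
\dim Y'\ge\dim Y-\deg_Y(u)+\dim L^{T'}.
\]
Every axis contained in $Y'$ lies in $L^{T'}$, so $\dim L^{T'}\ge\deg_{Y'}(u)$.
\end{proof}

We apply the lemma to the fixed loci that underlie the pattern map of Billey and Braden \cite{BB}; see also \cite{BP}. For $|I|=m$, identify $E_{w(I)}$ with $\C^m$, keeping the order of the basis vectors, and let $S_I$ be the restriction of $S$ to this space. Define a closed embedding
\[
\iota\colon\flag{m}\longrightarrow\flag{n},\qquad \iota(V'_\bullet)_i\coloneqq V'_{|I\cap[i]|}\oplus E_{w([i]\setminus I)}.
\]
It is equivariant for the projection of $T$ onto the diagonal torus of $\GL(E_{w(I)})$.

\begin{theorem}\label{thm:restriction}
Let $Y=\Owh$ and $Y_I=\Omega_{w_I,h_I}\subseteq\Hess(S_I,h_I)$. Then $\iota(Y_I)\subseteq Y$, and every torus fixed point $u$ of $Y_I$ satisfies
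\[
\deg_Y(\iota(u))-\dim Y\ \ge\ \deg_{Y_I}(u)-\dim Y_I.
\]
\end{theorem}

\begin{proof}
Let $T'$ be the subtorus of all $t\in T$ such that $t_{w(i)}=t_{w(j)}$ for all $i,j\in I$. By Lemma~\ref{lem:cell}, a point of $\Owho$ is fixed by $T'$ if and only if $M_{ji}=0$ for all arrows $i\to j$ with $\{i,j\}\not\subseteq I$. By \eqref{eq:recursion}, these points form the set $\iota(\Omega_{w_I,h_I}^\circ)$. This irreducible set is open in $Y^{T'}$ because $\Owho$ is open in $Y$. Hence its closure $\iota(Y_I)$ is an irreducible component of $Y^{T'}$, and Lemma~\ref{lem:excess} applies.
\end{proof}

\subsection{Irregularity of the eleven patterns}

\begin{proposition}\label{prop:patterns}
If $(w,h)$ is one of the patterns in Table~\ref{tab:patterns}, then for every $S$ some fixed point of $Y=\Owh$ has degree greater than $\dim Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual} it suffices to treat $F_1,\dots,F_7$. In each case we show that $w_0\in Y$ and $\deg_Y(w_0)>\dim Y$.

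\textbf{Case $F_1$.} Here $Y=\Omega_{2143}$ has dimension $4$, and $v\succeq2143$ if and only if $v(1)\ne1$ and $v(4)\ne4$. This holds for $v=w_0(i,j)$ unless $(i,j)=(1,4)$. Thus $\deg_Y(w_0)=5$.

\textbf{Cases $F_2$, $F_3$, $F_4$, $F_5$.} Here $w$ is an adjacent transposition $(r,r+1)$, and $h(i)\ge\min(i+2,n)$ for all $i$. The latter condition shows that $\ell_h(v)\le1$ implies $\ell(v)\le1$. Indeed, if such a $v$ has a descent at $i$, then it has no other descent, and $v(i-1)<v(i+1)$ and $v(i)<v(i+2)$ whenever these entries exist. So $v(i,i+1)$ is the identity.

Since $\Omega_w$ is a divisor in $\flag{n}$, every component of $\Omega_w\cap\Hess(S,h)$ has dimension at least $d_h-1$. Each component is the closure of a cell $\Omega_{v,h}^\circ$ with $v\succeq w$. Then $\ell_h(v)\le1$, which forces $v=w$. Therefore $Y=\Omega_w\cap\Hess(S,h)$.

Now $v\succeq w$ if and only if $v[r]\ne[r]$. This holds for every $v=w_0(i,j)$ with $i<j\le h(i)$, because either $r=2$ and $n=4$, or $r=1$ and $h(1)<n$. Hence $\deg_Y(w_0)=d_h=\dim Y+1$.

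\textbf{Cases $F_6$, $F_7$.} In these cases we compute in the chart $\cU_{w_0}$. Put $k=n-1$, so that $k=4$ for $F_6$ and $k=5$ for $F_7$. The Hessenberg variety is defined by $SV_{k-1}\subseteq V_k$, and $\dim Y$ equals $5$ and $8$, respectively.

Let $X_1,\dots,X_n$ be the coordinates on $\C^n$ with respect to the reversed basis $\ve_n,\dots,\ve_1$, and put $a_l=s_{n+1-l}$. In this basis, a flag in $\cU_{w_0}$ is spanned by the columns of a matrix $g\in U^-$. There are unique linear forms
\[
\psi=X_k+\sum_{l<k}\psi_lX_l\qquad\text{and}\qquad\phi=X_n+\sum_{l\le k}\phi_lX_l
\]
that vanish on $V_{k-1}$ and on $V_k$, respectively. Equivalently,
\begin{equation}\label{eq:lastrows}
g_{kj}=-\sum_{l<k}\psi_lg_{lj}\quad(j<k),\qquad g_{nj}=-\sum_{l\le k}\phi_lg_{lj}\quad(j\le k).
\end{equation}
So the functions $g_{lj}$ ($j<l<k$), $\psi_l$, and $\phi_l$ are coordinates on $\cU_{w_0}$, and they are $T$-eigenfunctions.

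The condition $SV_{k-1}\subseteq V_k$ says that the form $\phi\circ(S-a_n)=\sum_{l\le k}(a_l-a_n)\phi_lX_l$ vanishes on $V_{k-1}$, that is, it equals $\tau\psi$ for a scalar $\tau$. With $\lambda_l=(a_n-a_l)^{-1}$ and $\psi_k=1$, this means that $\phi_l=-\tau\lambda_l\psi_l$ for $l\le k$. Thus $\Hess(S,h)\cap\cU_{w_0}$ is the affine space with coordinates $g_{lj}$ ($j<l<k$), $\psi_l$ ($l<k$), and $\tau$. On it, \eqref{eq:lastrows} gives
\begin{equation}\label{eq:gnj}
g_{nj}=\tau\sum_{l<k}\mu_l\psi_lg_{lj}\quad(j<k),\qquad\text{where }\mu_l\coloneqq\lambda_l-\lambda_k.
\end{equation}
The numbers $\mu_1,\dots,\mu_{k-1}$ are distinct and nonzero. Put $\nu_l=\mu_l-\mu_1$.

The Schubert variety $\Omega_w$ is defined in this chart by $g_{k1}=g_{n1}=0$ for $F_6$, and by $g_{k1}=g_{n1}=g_{n2}=0$ for $F_7$. Let $Z\subseteq\Hess(S,h)\cap\cU_{w_0}$ be defined by
\[
\sum_{l<k}\psi_lg_{l1}=0,\qquad\sum_{l<k}\mu_l\psi_lg_{l1}=0,\qquad\text{and, for $F_7$ only,}\quad\sum_{l<k}\mu_l\psi_lg_{l2}=0.
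\]
By \eqref{eq:lastrows} and \eqref{eq:gnj}, we have $Z\subseteq\Omega_w$. The first equation eliminates $\psi_1$, and the third eliminates $\psi_2$. For $F_6$, this identifies $Z$ with the hypersurface
\[
\nu_2\psi_2g_{21}+\nu_3\psi_3g_{31}=0
\]
in $\C^6$. For $F_7$, it identifies $Z$ with the hypersurface
\[
\psi_3\Bigl(\nu_3g_{31}-\frac{\nu_2\mu_3}{\mu_2}\,g_{32}g_{21}\Bigr)+\psi_4\Bigl(\nu_4g_{41}-\frac{\nu_2\mu_4}{\mu_2}\,g_{42}g_{21}\Bigr)=0
\]
in $\C^9$. In both cases $Z$ is isomorphic to the product of an affine space and the cone over a smooth quadric surface. So $Z$ is irreducible and $\dim Z=\dim Y$. The hypersurface contains all $\dim Y+1$ coordinate axes, and these give distinct $T$-curves through $w_0$.

It remains to show that $Z\subseteq Y$. Set $\tau=\psi_{k-2}=\psi_{k-1}=1$, $g_{k-2,1}=\nu_{k-1}$, and $g_{k-1,1}=-\nu_{k-2}$, and set the other coordinates of $\C^6$ or $\C^9$ equal to zero. This is a point of $Z$ at which $\psi_1=\nu_{k-2}-\nu_{k-1}\ne0$, and hence $\phi_1\ne0$. So $\ve_n\notin V_{n-1}$ for a general flag in $Z$. Let $\Omega_{v,h}^\circ$ be the cell containing a dense open subset of $Z$. Since the line $\C\ve_n$ is $B^-$-stable, we get $v(n)=n$, and therefore $\ell(v)=\ell_h(v)$. Comparing dimensions gives $\ell_h(v)\le\ell_h(w)=\ell(w)$. As $v\succeq w$, we conclude that $v=w$ and $Z\subseteq Y$.
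\end{proof}

\begin{theorem}\label{thm:irregular}
If $(w,h)$ contains a pattern from Table~\ref{tab:patterns}, then $\Gamma(\Owh)$ is not regular.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:restriction} and Proposition~\ref{prop:patterns}, some vertex has degree greater than $\dim\Owh$. By \eqref{eq:degw}, the vertex $w$ has degree $\dim\Owh$.
\end{proof}

\section{Smoothness of the varieties \texorpdfstring{$\Owh$}{Omega(w,h)}}\label{sec:smooth}

In this section we prove that avoiding the eleven patterns implies smoothness. The idea is to extend some of the maps $\cV_I$ from the cell to its closure. Pairs of these extensions then rule out one tangent direction for each pair of nonadjacent vertices of $G_{w,h}$. Throughout, $Y=\Owh$ and $G=G_{w,h}$.

\subsection{Extendable sets}

\begin{definition}
A set $I\subseteq[n]$ is \emph{extendable} if $\cV_I$ extends to a morphism $Y\to\Gr(|I|,n)$.
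\end{definition}

The extension is unique and $T$-equivariant. We denote it again by $\cV_I$ and regard it as a subbundle of $Y\times\C^n$. Since $Y$ is reduced, relations such as $\cV_I\subseteq\cV_J$ or $S\cV_I\subseteq\cV_J$ hold for these bundles as soon as they hold on the cell. At a fixed point $u\in Y^T$, the fiber of $\cV_I$ is a coordinate subspace, and we define $I_u\subseteq[n]$ by $\cV_I(u)=E_{I_u}$.

\begin{lemma}\label{lem:extend}
The following hold, where $u$ denotes any point of $Y^T$.
\begin{enumerate}
\item Every initial set $[i]$ is extendable, and $[i]_u=u[i]$.
\item If every arrow starting in $I$ ends in $I$, then $I$ is extendable, and $I_u=w(I)$.
\item Let $J\subset K$ be extendable sets with $|K|=|J|+1$, such that every arrow starting in $J$ ends in $K$. If $p\in J$ is a source of $G$, then $K\setminus\{p\}$ is extendable, and
\[
(K\setminus\{p\})_u=\begin{cases}K_u\setminus\{w(p)\}&\text{if }w(p)\in K_u,\\ J_u&\text{otherwise.}\end{cases}
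\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\cV_{[i]}=V_i$. In (2), equation \eqref{eq:cell} shows that $\cV_I$ is $S$-stable with eigenvalues $c_i$ for $i\in I$. So it is the constant subspace $E_{w(I)}$.

We prove (3). Since $p$ is a source, (2) shows that $\cV_{[n]\setminus\{p\}}$ is the constant hyperplane $H=E_{[n]\setminus\{w(p)\}}$. On the cell we have
\begin{equation}\label{eq:two}
\cV_{K\setminus\{p\}}\subseteq\cV_K\cap H\qquad\text{and}\qquad(S-c_p)\cV_J\subseteq\cV_{K\setminus\{p\}}.
\end{equation}
The second inclusion follows from \eqref{eq:cell}. Indeed, for $i\in J$ we have $(S-c_p)v_i=(c_i-c_p)v_i+\sum_{i\to j}M_{ji}v_j$, where the first term vanishes if $i=p$, and every $j$ in the sum lies in $K\setminus\{p\}$.

Consider the open subsets
\[
O_1=\{\cV_K\not\subseteq H\}\qquad\text{and}\qquad O_2=\{\ve_{w(p)}\notin\cV_J\}
\]
of $Y$. They cover $Y$, because $\cV_J\subseteq\cV_K$ and $\ve_{w(p)}\notin H$. On $O_1$, the intersection $\cV_K\cap H$ is a subbundle of rank $|J|$. On $O_2$, the image $(S-c_p)\cV_J$ is a subbundle of rank $|J|$, since $\ker(S-c_p)=\C\ve_{w(p)}$. By \eqref{eq:two}, each of these agrees with $\cV_{K\setminus\{p\}}$ at the points of the dense cell where it is defined. Hence they glue to an extension. The formula at $u$ is obtained from $O_1$ in the first case and from $O_2$ in the second.
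\end{proof}

\subsection{Cuts of pattern avoiding graphs}

In this subsection we assume that $(w,h)$ avoids the patterns in Table~\ref{tab:patterns}. By Lemma~\ref{lem:induced}, no set of vertices of $G$ induces one of them.

Write $i\lhd j$ if $i<j$ and $i\not\to j$. This relation is transitive by Lemma~\ref{lem:graph}(1). Two distinct vertices are comparable under $\lhd$ if and only if they are not adjacent.

\begin{definition}
A \emph{cut} is a pair $(P,R)$ of subsets of $[n]$ such that $p\lhd r$ for all $p\in P$ and $r\in R$, and such that
\[
R=\{r\mid a\lhd r\}\qquad\text{and}\qquad P=\{p\mid p\lhd b\}
\]
for some $a\in P$ and $b\in R$. For a cut we put $Q\coloneqq[n]\setminus R$.
\end{definition}

The following lemma is the usual structure theorem for interval orders \cite{Fishburn}. We include the short proof.

\begin{lemma}\label{lem:cuts}
The underlying undirected graph of $G$ has no induced $4$-cycle. Moreover, there are cuts $(P_1,R_1),\dots,(P_m,R_m)$, where $m\ge0$, such that $P_1\subsetneq\dots\subsetneq P_m$ and $R_1\supsetneq\dots\supsetneq R_m$, and such that, with $P_0=\emptyset$,
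\begin{equation}\label{eq:count}
\sum_{t=1}^m\bigl(|P_t|-|P_{t-1}|\bigr)\,|R_t|=\binom n2-\dim Y.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $i<j<k<l$ induce a $4$-cycle. If the nonadjacent pairs are $ij$ and $kl$, these vertices induce $F_1$. If they are $il$ and $jk$, the vertices induce $F_3$. If they are $ik$ and $jl$, then $i\to j\to k$, $i\not\to k$, and $i\to l$, contrary to Lemma~\ref{lem:graph}(2). This proves the first assertion.

Let $R(a)=\{r\mid a\lhd r\}$. Suppose that $b\in R(a)\setminus R(a')$ and $b'\in R(a')\setminus R(a)$. By transitivity, $a,b,a',b'$ are distinct, and $a\lhd b$ and $a'\lhd b'$ are the only relations among them. They therefore induce a $4$-cycle, which is impossible. So the sets $R(a)$ are totally ordered by inclusion.

Let $R_1\supsetneq\dots\supsetneq R_m$ be the nonempty ones, put $R_{m+1}=\emptyset$, and let $P_t=\{a\mid R(a)\supseteq R_t\}$. Any $a\in P_t\setminus P_{t-1}$ and $b\in R_t\setminus R_{t+1}$ show that $(P_t,R_t)$ is a cut. The left side of \eqref{eq:count} equals $\sum_a|R(a)|$, the number of pairs of nonadjacent vertices, and $G$ has $\dim Y$ arrows.
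\end{proof}

\begin{proposition}\label{prop:key}
For every cut $(P,R)$, both $P$ and $Q$ are extendable, and at least one of them is initial.
\end{proposition}

\begin{proof}
Choose $a\in P$ and $b\in R$ as in the definition, and put $\Sigma=Q\setminus P$. We have $P<R$, and no arrow joins $P$ and $R$. If $\Sigma=\emptyset$, then $P=Q$ is initial. So we assume that $\Sigma\ne\emptyset$.

Each $s\in\Sigma$ is adjacent to $a$. Indeed, $a\lhd s$ would give $s\in R$, while $s\lhd a$ would give $s\lhd b$ and $s\in P$. In the same way, $s$ is adjacent to $b$. Since there is no induced $4$-cycle, any two elements of $\Sigma$ are adjacent.

Let $s,s'\in\Sigma$. If $s<a<b<s'$, then these vertices induce $F_2$ or $F_3$. If $s<a<s'<b$, then the path $a\to s'\to b$ and the arrow $s\to b$ contradict Lemma~\ref{lem:graph}(2). If $a<s<b<s'$, then so do the path $a\to s\to b$ and the arrow $a\to s'$. Hence $\Sigma$ lies entirely between $a$ and $b$, entirely after $b$, or entirely before $a$.

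\textbf{Case i)} Let $a<\Sigma<b$. Suppose that $s<p$ for some $s\in\Sigma$ and $p\in P$, so that $a<s<p<b$. Since $s\to b$ and $p\not\to b$, Lemma~\ref{lem:graph}(1) gives $s\to p$. Since $p\notin R$, we have $a\to p$. Then $\{a,s,p,b\}$ induces $F_4^*$, a contradiction. Thus $P<\Sigma$, and by symmetry $\Sigma<R$. So $P$ and $Q$ are both initial.

\textbf{Case ii)} Let $b<\Sigma$. Then $P<b<\Sigma$ and $P<R$, so $P$ is initial. We must show that $Q$ is extendable. If no arrow goes from $\Sigma$ to $R$, this follows from Lemma~\ref{lem:extend}(2).

Otherwise, let $k\to z$ be any arrow with $k\in\Sigma$ and $z\in R$. Put $C=R\cap[k]$, and note that $b\in C$. Lemma~\ref{lem:graph}(2), applied to $a\to k\to z$, gives $h(a)<z$. In particular, $\Sigma<z$. We establish four claims.

\smallskip
\emph{Claim 1. Every $r\in C$ satisfies $r\to k$, $r\not\to z$, and $h(r)<z$.}

We have $a<r<k$, $a\to k$, and $a\not\to r$, so $r\to k$ by Lemma~\ref{lem:graph}(1). If $r\to z$, then $\{a,r,k,z\}$ induces $F_4$. Hence $r\not\to z$, and $h(r)<z$ by Lemma~\ref{lem:graph}(2).

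\smallskip
\emph{Claim 2. We have $k=\max\Sigma$, and no arrow goes from $\Sigma\setminus\{k\}$ to $R$.}

Let $s\in\Sigma\setminus\{k\}$. By Claim 1, $b\not\to z$. If $s\to z$, then $\{a,b,s,k,z\}$ induces $F_5$, whichever of $s$ and $k$ is smaller. So $s\not\to z$. If $k<s$, then $\{a,k,s,z\}$ induces $F_4^*$. Thus $k=\max\Sigma$. Since the arrow $k\to z$ from $\Sigma$ to $R$ was arbitrary, every such arrow starts at $\max\Sigma$.

\smallskip
\emph{Claim 3. No arrow goes from $C$ to $R$.}

Suppose that $r\to r'$ with $r\in C$ and $r'\in R$. If $r'<k$, then $r'\in C$, and Claim 1 shows that $\{a,r,r',k,z\}$ induces $F_6$. Now let $r'>k$. Then $k\not\to r'$, since otherwise Claim 1 for the arrow $k\to r'$ would give $r\not\to r'$. Moreover $k<r'\le h(r)<z$, so Lemma~\ref{lem:graph}(1) for the arrow $k\to z$ gives $r'\to z$. Then $\{r,k,r',z\}$ induces $F_3$. Both cases are impossible.

\smallskip
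Write $C=\{b_1<\dots<b_q\}$.

\emph{Claim 4. If $q\ge2$, then $b_2,\dots,b_q$ are the $q-1$ integers immediately preceding $k$.}

Otherwise there is $s\notin C$ with $b_2<s<k$. Since $P<R$, we have $s\in\Sigma$. Lemma~\ref{lem:graph}(1) for the arrow $a\to s$ gives $b_1\to s$ and $b_2\to s$. We also have $s\to k$. By Claims 1--3, the set $\{a,b_1,b_2,s,k,z\}$ induces $F_7$, a contradiction.

\smallskip
By Claim 2, $Q=[k]\setminus C$. By Claims 2 and 3, every arrow starting in $[k-1]$ ends in $Q$. In particular, each $b_j$ is a source of $G$. For $0\le j\le q$, put
\[
J_j=[k-1]\setminus\{b_{j+1},\dots,b_q\},\qquad K_j=J_j\cup\{k\}.
\]
Then $K_q=[k]$ and $K_0=Q$. For $j\ge1$, the set $J_j$ is initial by Claim 4, it contains the source $b_j$, and every arrow starting in it ends in $Q\subseteq K_j$. By Lemma~\ref{lem:extend}(3), if $K_j$ is extendable, then so is $K_j\setminus\{b_j\}=K_{j-1}$. Descending induction on $j$ shows that $Q$ is extendable.

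\textbf{Case iii)} Let $\Sigma<a$. The pair $(w^*,h^*)$ also avoids the eleven patterns, and $(R^*,P^*)$ is a cut of its graph that falls under Case ii). Hence $R^*$ is initial and $[n]\setminus P^*$ is extendable for $(w^*,h^*)$. It follows that $Q$ is initial, and $P$ is extendable by Lemma~\ref{lem:dual}.
\end{proof}

\begin{remark}
For $h=(n,\dots,n)$, Lemma~\ref{lem:graph}(2) shows that the relation $\to$ is transitive. In that case, for each cut, one of $\cV_P$ and $\cV_Q$ is constant. The inclusions $\cV_P\subseteq\cV_Q$ are then conditions of the kind used by Gasharov and Reiner \cite{GR} to describe smooth Schubert varieties. The bundles produced by Lemma~\ref{lem:extend}(3) are needed only for other Hessenberg functions.
\end{remark}

\subsection{Tangent spaces and the characterization}

Suppose that $(w,h)$ avoids the eleven patterns, and let $(P_t,R_t)$ be the cuts of Lemma~\ref{lem:cuts}, with $Q_t=[n]\setminus R_t$. For $u\in Y^T$, define
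\[
N_u\coloneqq\bigcup_{t=1}^m\ (P_t)_u\times\bigl([n]\setminus(Q_t)_u\bigr).
\]
The proof of Proposition~\ref{prop:key} and the formulas in Lemma~\ref{lem:extend} compute this set from $w$, $h$, and $u$.

\begin{theorem}\label{thm:tangent}
Suppose that $(w,h)$ avoids the patterns in Table~\ref{tab:patterns}. Then $\Owh$ is smooth. At each fixed point $u\in\Owh^T$ we have $|N_u|=\binom n2-\dim\Owh$ and
\[
T_u\Owh=\bigl\langle\,\xi_{xy}\bigm| u^{-1}(x)<u^{-1}(y),\ (x,y)\notin N_u\,\bigr\rangle.
\]
\end{theorem}

\begin{proof}
Let $(P,R)$ be a cut. Every arrow starting in $P$ ends in $Q$, so \eqref{eq:cell} and Proposition~\ref{prop:key} give inclusions of bundles on $Y$:
\begin{equation}\label{eq:incl}
\cV_P\subseteq\cV_Q,\qquad S\cV_P\subseteq\cV_Q.
\end{equation}
Let $x\in P_u$ and $y\notin Q_u$. One of $P$ and $Q$ is an initial set $[i]$, and $P_u\subseteq Q_u$. Hence $x\in u[i]$ and $y\notin u[i]$. In particular, $u^{-1}(x)<u^{-1}(y)$, and the vector $\xi_{xy}$ is defined.

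We claim that $\xi_{xy}\notin T_uY$. Suppose otherwise, and view $\xi_{xy}$ as a point of $Y$ with values in $\Lambda=\C[\varepsilon]/(\varepsilon^2)$. Pulling back $\cV_P$ and $\cV_Q$ gives direct summands $\mathcal A$ and $\mathcal B$ of $\Lambda^n$. The differentials of $\cV_P$ and $\cV_Q$ are $T$-equivariant, and each weight space of the tangent space of a Grassmannian at a fixed point is a line. So there are $\alpha,\beta\in\C$ with
\[
\ve_x+\alpha\varepsilon\ve_y\in\mathcal A,\qquad\ve_x+\beta\varepsilon\ve_y\in\mathcal B.
\]
Since one of the two bundles is $V_i$, we have $\alpha=1$ or $\beta=1$. By \eqref{eq:incl}, the module $\mathcal B$ contains
\[
(\alpha-\beta)\varepsilon\ve_y\qquad\text{and}\qquad(S-s_x)(\ve_x+\alpha\varepsilon\ve_y)=\alpha(s_y-s_x)\varepsilon\ve_y.
\]
But $\mathcal B\cap\varepsilon\Lambda^n=\varepsilon E_{Q_u}$ does not contain $\varepsilon\ve_y$, and $s_x\ne s_y$. Thus $\alpha=\beta=0$, a contradiction. This proves the claim.

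Inclusions between extendable sets are preserved by $I\mapsto I_u$, and $|I_u|=|I|$. So the sets $(P_t)_u$ increase with $t$, and the sets $[n]\setminus(Q_t)_u$ decrease with $t$. By \eqref{eq:count},
\[
|N_u|=\sum_{t=1}^m\bigl(|P_t|-|P_{t-1}|\bigr)\,|R_t|=\binom n2-\dim Y.
\]
The space $T_uY$ is spanned by the vectors $\xi_{xy}$ that it contains. By the claim, it lies in the span given in the statement, which has dimension $\binom n2-|N_u|=\dim Y$. Since $\dim T_uY\ge\dim Y$, equality holds and $Y$ is smooth at $u$.

The singular locus of $Y$ is closed and $T$-stable, and it contains no fixed point. By Borel's fixed point theorem, it is empty.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $h$ be a Hessenberg function on $[n]$, let $w\in\Sn{n}$, and let $S$ be a diagonal matrix with distinct eigenvalues. The following are equivalent:
\begin{enumerate}
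\item $\Owh$ is smooth.
\item $\Owh$ is rationally smooth.
\item $\Gamma(\Owh)$ is a regular graph.
\item $(w,h)$ avoids the eleven patterns in Table~\ref{tab:patterns}.
\end{enumerate}
\end{theorem}

\begin{proof}
A smooth variety is rationally smooth, so (1) implies (2). Proposition~\ref{prop:Brion} shows that (2) implies (3), Theorem~\ref{thm:irregular} shows that (3) implies (4), and Theorem~\ref{thm:tangent} shows that (4) implies (1).
\end{proof}

None of the eleven patterns contains another, so none can be dropped from the list.

Theorem~\ref{thm:tangent} also determines the equivariant class of a smooth $\Owh$ in $\Hess(S,h)$, which is a member of the basis of \cite{CHL}. Its restriction to $u\in\Owh^T$ is the product of the weights of the normal space, namely
\[
\prod_{\substack{i<j\le h(i)\\(u(i),u(j))\in N_u}}\bigl(t_{u(j)}-t_{u(i)}\bigr).
\]

\begin{example}\label{ex:2134}
Let $n\ge4$, $h=(n-1,\dots,n-1,n,n)$, and $w=2134\cdots n$. Since $w$ has a single inversion, in positions $1$ and $2$, only $F_4$ and $F_5$ could occur. Neither $(3,4,4,4)$ nor $(4,4,5,5,5)$ is a restriction of $h$, so $\Owh$ is smooth. On the other hand, the positions $1,2,n-1,n$ carry the pattern $2134_h$ of \cite{CHP}. Thus the earlier sufficient condition fails for every $n\ge4$.

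For $n=4$ this is the example from \cite{HLP} mentioned in the introduction. The arrows are $13$, $23$, and $34$, and the cuts are $(\{1\},\{2,4\})$ and $(\{1,2\},\{4\})$. The set $Q_1=\{1,3\}$ is extendable by Lemma~\ref{lem:extend}(3) with $J=[2]$, $K=[3]$, and $p=2$. At $u=4321$ we get
\[
(P_1)_u=\{4\},\qquad (Q_1)_u=(P_2)_u=\{3,4\},\qquad (Q_2)_u=\{2,3,4\},
\]
and so $N_u=\{(4,2),(4,1),(3,1)\}$. Hence the $T$-curve joining $4321$ to $2341$ does not lie in $\Owh$, although it is an edge of the graph $\Gamma_{w,h}$ of \cite{CHP}.
\end{example}

\begin{remark}
The underlying graph of each of the eleven patterns has a cycle. So $\Owh$ is smooth whenever $G_{w,h}$ is a forest, in which case it is a torus orbit closure by Lemma~\ref{lem:cell}. This special case is close to the theorem of Gaetz \cite{Gaetz} that a generic torus orbit closure in the Schubert variety $\overline{BwB/B}$ is smooth as soon as it is smooth at $w$.
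\end{remark}

It is well known that all Hessenberg Schubert varieties are smooth for $h=(2,3,\dots,n,n)$. We can now list every function with this property.

\begin{corollary}\label{cor:all}
The variety $\Owh$ is smooth for every $w\in\Sn{n}$ if and only if there is no $i$ such that $h(i)\ge i+2$ and $h(i+1)\ge i+3$.
\end{corollary}

\begin{proof}
If there is such an $i$, let $w$ be the transposition $(i+1,i+2)$. Then $(w,h)$ contains $F_2$ or $F_3$ in positions $i,\dots,i+3$.

Conversely, suppose that some $(w,h)$ contains one of the eleven patterns. The first four or the last four positions of the pattern give $a<b<c<d$ with $c\le h(a)$ and $d\le h(b)$. Then $i=b-1$ satisfies $h(i)\ge h(a)\ge i+2$ and $h(i+1)\ge d\ge i+3$.
\end{proof}

Lemma~\ref{lem:excess} carries over to flag varieties of other types, but Proposition~\ref{prop:key} is specific to type $A$. We end with the natural next problem.

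\begin{problem}
Is the smoothness of Hessenberg Schubert varieties in other Lie types characterized by finitely many root subsystem patterns, in the sense of \cite{BP}?
\end{problem}

\end{document}
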